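\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathrsfs}
\usepackage{enumerate}
\usepackage{mathptmx}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\numberwithin{equation}{section}

\newcommand{\real}{\mathbb R}
\newcommand{\sK}{\mathscr K}
\newcommand{\sL}{\mathscr L}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\pa}{\partial}

\title{Steady Gas Discharges with Secondary Emission\\ as a Level Curve in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A gas between two parallel electrodes can carry a steady discharge, fed by impact
ionization and by secondary emission at the cathode. Strauss and Suzuki proved that, for
almost all parameters, a curve of such steady states leaves the sparking voltage and
either is unbounded or returns to zero density at a larger voltage. We give a short proof
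that needs no bifurcation theory. After division by the total current, the steady states
form a level set of one function of two real variables, and the emission coefficient
determines only the level. Sard's theorem makes this set a smooth curve, and one Gronwall
estimate shows that it is closed in the plane. We also show that, for almost all
parameters, the voltage cannot become unbounded unless the density does.
\end{abstract}

\begin{description}
\item[{\it Keywords:}]
gas discharge; secondary emission; sparking voltage; shooting method; Sard's theorem
\item[{\it 2020 Mathematics Subject Classification:}]
34B15; 34B18; 34C23; 76X05; 82D10.
\end{description}

\section{Introduction}

A gas begins to conduct when the voltage across it is high enough. Free electrons are
accelerated and ionize the molecules that they strike (the $\alpha$-mechanism). The ions
drift to the cathode, where they release new electrons (the $\ga$-mechanism, or secondary
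emission). In a steady discharge these two sources replace the charges lost to the
electrodes. This paper gives an elementary proof of a theorem of Strauss and Suzuki
\cite{SS2} about such discharges.

The gas fills the gap between an anode at $x=0$ and a cathode at $x=L$. The unknowns are
the ion density $\rho_i$, the electron density $\rho_e$ and the electrostatic potential
$-\Phi$. In a steady state they satisfy
\begin{subequations}\label{model}
\begin{align}
k_i(\rho_i\Phi')'&=k_e\,h(\Phi')\rho_e, \label{ion}\\
-k_e(\rho_e\Phi'+\rho_e')'&=k_e\,h(\Phi')\rho_e, \label{electron}\\
\Phi''&=\rho_i-\rho_e, \label{poisson}
\end{align}
\end{subequations}
where $h(E)=a|E|e^{-b/|E|}$ and $h(0)=0$. The boundary conditions are
\begin{subequations}\label{bc}
\begin{gather}
\rho_i(0)=\rho_e(0)=\Phi(0)=0,\qquad \Phi(L)=V_c>0, \label{anode}\\
k_e(\rho_e\Phi'+\rho_e')=\ga k_i\rho_i\Phi'\quad\text{at }x=L. \label{emission}
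\end{gather}
\end{subequations}
The constants $k_i,k_e,a,b,\ga$ are positive. The function $h$ is Townsend's ionization
rate, and \eqref{emission} says that the electron flux leaving the cathode is $\ga$ times
the ion flux arriving there. For each voltage $V_c$ there is a \emph{trivial solution}
$(0,0,V_cx/L)$. Nontrivial ones appear at the \emph{sparking voltage} $V_c^\dagger$, which
is defined below.

\begin{thm}[Strauss and Suzuki {\cite[Theorem 1.1]{SS2}}]\label{main}
Fix $L,k_i,k_e$. For almost every $(a,b,\ga)$ for which the sparking voltage exists,
problem \eqref{model}--\eqref{bc} has a continuous curve $\sK$ of solutions
$(\rho_i,\rho_e,\Phi)\in C^1\times C^2\times C^3$, unique up to reparametrization, with
the following properties. It starts at the trivial solution with voltage $V_c^\dagger$.
Except at its endpoints, both densities are positive on $(0,L]$. At least one of the
following holds:
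\begin{enumerate}[(i)]
\item $\rho_i+\rho_e$ is unbounded along $\sK$;
\item $\Phi$ is unbounded along $\sK$;
\item $\sK$ ends at a trivial solution with a voltage $V_c^\ddagger>V_c^\dagger$.
\end{enumerate}
\end{thm}

Following \cite{SS2}, put $g(V_c)=h(V_c/L)-V_c^2/(4L^2)$ and define the \emph{sparking
function}
\begin{equation}\label{D}
D(V_c)=\cosh\mu+\frac{V_c}{2}\,\frac{\sinh\mu}{\mu}-\frac{\ga}{1+\ga}\,e^{V_c/2},
\qquad \mu^2=-L^2g(V_c).
\end{equation}
Since $\cosh\mu$ and $\mu^{-1}\sinh\mu$ are entire functions of $\mu^2$, the function $D$
is real-analytic for $V_c>0$, whatever the sign of $g$. We say that the sparking voltage
\emph{exists} if $D$ has a positive root, and then $V_c^\dagger$ is the smallest one. (In
\cite{SS2} a root is also required for all nearby parameters. We do not need this.) The
\emph{anti-sparking voltage} $V_c^\ddagger$ is another root of $D$.

The proof rests on one observation. A steady state is determined by the field $\la$ at the
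anode and the total current $j$. Let $Q(\la,j)$ be the fraction of the current that the
ions carry at the cathode. This function does not involve $\ga$, and the emission
condition is just $Q=1/(1+\ga)$. Varying $\ga$ therefore only moves the level, and almost
every level set of $Q$ is a smooth plane curve.

Section 2 reviews earlier work and defines $Q$. In Section 3 we relate $Q$ to $D$ and
apply Sard's theorem. In Section 4 we prove the one estimate that is needed and follow the
level curve to its end. Section 5 translates the result back to the densities. Theorem
\ref{precise} there is a more precise form of Theorem \ref{main}: the curve does not cross
itself, and no other path of positive solutions can branch off from it.

The rest of the paper is not used in that proof. In Section 6 we show that (ii) implies
(i) unless $\ga/(1+\ga)=e^{-aL}$. Appendix A constructs the curve for \emph{every} triple
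$(a,b,\ga)$ that satisfies the transversality condition of \cite{SS2}.

\section{History and Notation}

The model goes back to Morrow \cite{Mo}, and Degond and Lucquin-Desreux \cite{DL} derived
it by asymptotic analysis. Suzuki and Tani proved local solvability in time \cite{ST1} and
found the voltage at which the trivial solution loses stability when there is no secondary
emission \cite{ST2}. Strauss and Suzuki constructed global curves of steady states between
plates, first without secondary emission \cite{SS1} and then with it \cite{SS2}. Their
later papers \cite{SS3,SS4} treat annular and spherical gaps.

The proof in \cite{SS2}, the only earlier one known to us, takes place in Banach spaces.
It computes the nullspaces of the linearized operator and of its adjoint, and it studies
the set of parameters where transversality fails. It then verifies the Fredholm and
compactness hypotheses of the analytic global bifurcation theorem \cite{Da,BT,CSV}.
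Finally it recovers positivity by a nodal argument and rules out a vanishing field by
passing to weak limits. The proof below uses no result of that paper.

Several of our ingredients come from elsewhere. The use of the total current as a
parameter is classical in discharge physics. For the model without electron diffusion,
\v{S}ija\v{c}i\'c and Ebert \cite{SE} reduce the steady problem in this way to two
first-order equations, prove uniqueness for each current by monotonicity, and shoot
numerically from the anode. We adapt their reduction to the model with diffusion, and use
Sard's theorem in place of monotonicity. Following a regular level curve from a boundary
point is a standard device of differential topology \cite{Mi} and of homotopy methods
\cite{CMY}. Our lower bound for the field exploits the fast decay of $h$ at zero, as does
\cite[Lemma 5.3]{SS2}.

We turn to the notation. Let
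\[
\kappa=\frac{k_e}{k_i},\qquad \theta=\frac1{1+\ga}\in(0,1),\qquad E=\Phi',
\]
and let $\|\cdot\|$ be the supremum norm on $[0,L]$. A \emph{solution} is an element of
$X=C^1([0,L])\times C^2([0,L])\times C^3([0,L])$ that satisfies
\eqref{model}--\eqref{bc} for some $V_c>0$. It is \emph{positive} if both densities are
positive on $(0,L)$.

Equations \eqref{ion} and \eqref{electron} have the same right side. Hence the total
current
\begin{equation}\label{current}
j=\kappa^{-1}E\rho_i+E\rho_e+\rho_e'
\end{equation}
is independent of $x$, and it equals $\rho_e'(0)$. If $j\ne0$, we put
\begin{equation}\label{qn}
q=\frac{E\rho_i}{\kappa j},\qquad n=\frac{\rho_e}{j},\qquad \la=E(0).
\end{equation}
Then \eqref{ion}, \eqref{current} and $E$ times \eqref{poisson} become
\begin{equation}\label{ivp}
\left\{
\begin{aligned}
q'&=h(E)\,n, & q(0)&=0,\\
n'&=1-q-En, & n(0)&=0,\\
EE'&=j\,(\kappa q-En),\qquad & E(0)&=\la.
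\end{aligned}
\right.
\end{equation}
The emission condition becomes $1-q(L)=\ga q(L)$, that is, $q(L)=\theta$.

From now on we regard \eqref{ivp} as an initial value problem with two parameters $\la$
and $j$, and we allow $j=0$. Its second equation gives
\begin{equation}\label{nformula}
n(x)=\int_0^x\bigl(1-q(y)\bigr)\exp\Bigl(-\int_y^xE\Bigr)\,dy .
\end{equation}
Suppose that $E\ge0$ and $q<1$ on $[0,L]$. Then $n>0$ on $(0,L]$, so $q$ is nondecreasing.
In particular $q\ge0$, and \eqref{nformula} yields $n\le L$. Thus
\begin{equation}\label{box}
0\le q\le q(L),\qquad 0<n\le L\qquad\text{on }(0,L].
\end{equation}
If in addition $E>0$, then $q>0$ on $(0,L]$.

Let $\Omega$ be the set of $(\la,j)\in(0,\infty)\times\real$ for which \eqref{ivp} has a
solution on all of $[0,L]$ with $E>0$ and $q<1$. Define
\[
Q(\la,j)=q(L),\qquad Z=\{(\la,j)\in\Omega\ ;\ Q(\la,j)=\theta,\ j\ge0\}.
\]
Where $E>0$, \eqref{ivp} is a regular analytic system. By the standard theorems on
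dependence on parameters \cite[Chapter 1]{CL}, the set of $(a,b,\la,j)$ with
$(\la,j)\in\Omega$ is open, and the solution is unique and jointly real-analytic in
$(x,a,b,\la,j)$. \emph{Neither $\Omega$ nor $Q$ depends on $\ga$.}

To return to the original unknowns we use the real-analytic map
\begin{equation}\label{U}
U:\Omega\to X,\qquad
U(\la,j)=(\rho_i,\rho_e,\Phi)=\Bigl(\frac{\kappa jq}{E},\ jn,\ \int_0^xE\Bigr).
\end{equation}
It is injective, because $\la=\Phi'(0)$ and $j=\rho_e'(0)$. Substitution shows that
$U(\la,j)$ is a solution whenever $Q(\la,j)=\theta$. On $(0,L]$ both of its densities have
the sign of $j$, and $U(\la,0)$ is the trivial solution with voltage $\la L$.

\section{Bifurcation}

In this section we locate the sparking voltage on $Z$ and show that $Z$ is smooth for
almost all parameters. For the latter we use the following classical result
\cite{Sa}, \cite[\S\S2--3]{Mi}.

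\begin{thm}[Sard]\label{sard}
Let $F$ be a $C^\infty$ map from an open subset of $\real^k$ to $\real^l$. For almost
every $y\in\real^l$, the derivative of $F$ is surjective at every point of $F^{-1}(y)$.
\end{thm}

\begin{lem}\label{axis}
\begin{enumerate}[(a)]
\item If $(\la,0)\in Z$, then $D(\la L)=0$, $g(\la L)<\pi^2/L^2$ and
\[
\pa_\la Q(\la,0)=-Le^{-\la L/2}D'(\la L).
\]
\item If the sparking voltage exists and $\la^\dagger=V_c^\dagger/L$, then
$(\la^\dagger,0)\in Z$.
\end{enumerate}
\end{lem}

\begin{proof}
For $j=0$ the field is $E\equiv\la$, and the first two equations of \eqref{ivp} are
linear. Their solution $(q_\la,n_\la)$ exists for every $\la\ge0$ and depends continuously
on $\la$. It satisfies $n_\la''+\la n_\la'+h(\la)n_\la=0$ with $n_\la(0)=0$ and
$n_\la'(0)=1$. Therefore, with $\nu^2=-g(\la L)$,
\[
n_\la=e^{-\la x/2}\,\frac{\sinh\nu x}{\nu},\qquad
1-q_\la=n_\la'+\la n_\la
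=e^{-\la x/2}\Bigl(\cosh\nu x+\frac\la2\,\frac{\sinh\nu x}{\nu}\Bigr).
\]
Comparing with \eqref{D}, we find
\begin{equation}\label{DQ}
D(\la L)=e^{\la L/2}\bigl(\theta-q_\la(L)\bigr).
\end{equation}

(a) The statements about $D$ and $D'$ follow from \eqref{DQ}. If $g=g(\la L)\ge\pi^2/L^2$,
then $n_\la$ vanishes at $x=\pi/\sqrt g\le L$, contrary to \eqref{box}.

(b) The function $p(\la)=\max_{[0,L]}q_\la$ is continuous, and $p(0)=0$. By \eqref{DQ} we
have $p(\la)\ge\theta$ whenever $D(\la L)=0$. Hence there is a first $\la_0>0$ with
$p(\la_0)=\theta$. Since $\theta<1$, we have $(\la_0,0)\in\Omega$, and \eqref{box} gives
$q_{\la_0}(L)=\theta$. Thus $(\la_0,0)\in Z$ and $D(\la_0L)=0$. For $\la<\la_0$ we have
$q_\la(L)<\theta$, so $D(\la L)>0$. This shows that $\la_0=\la^\dagger$.
\end{proof}

\begin{lem}\label{generic}
For almost every $(a,b,\ga)$,
\begin{equation}\label{R}
(\pa_\la Q,\pa_jQ)\ne(0,0)\ \text{ on } Z,\qquad
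\pa_\la Q\ne0\ \text{ on } Z\cap\{j=0\}.
\end{equation}
\end{lem}

\begin{proof}
Apply Theorem \ref{sard} to the map $(a,b,\la,j)\mapsto(a,b,Q)$ and to its restriction to
$j=0$. The first has a surjective derivative exactly where $(\pa_\la Q,\pa_jQ)\ne(0,0)$,
and the second exactly where $\pa_\la Q\ne0$. So \eqref{R} holds for almost every
$(a,b,\theta)$. The change of variable $\ga\mapsto\theta$ is a diffeomorphism, so it
preserves null sets.
\end{proof}

Under \eqref{R}, the implicit function theorem shows that the level set $\{Q=\theta\}$ is
a regular analytic curve near each point of $Z$. Where it meets the axis $j=0$, it is a
graph over $j$ and so crosses that axis. Consequently \emph{$Z$ is a one-dimensional
manifold whose boundary is $Z\cap\{j=0\}$.}

\section{Global Bifurcation}

We now follow $Z$ from its boundary point $(\la^\dagger,0)$. The only topological fact
that we need is the following one \cite[Appendix]{Mi}, \cite{Ga}.

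\begin{thm}\label{class}
A connected one-dimensional manifold is homeomorphic to a circle or to $\real$ if its
boundary is empty, and to $[0,\infty)$ or $[0,1]$ otherwise.
\end{thm}

We must show that $Z$ cannot stop at a finite point of $\pa\Omega$. In view of
\eqref{box}, it is enough to keep the field away from zero and infinity.

\begin{lem}\label{field}
For each $R>0$ there are constants $c,C>0$ with the following property. If $(q,n,E)$ is a
$C^1$ solution of \eqref{ivp} on $[0,L]$ with $0\le\la,j\le R$, $E\ge0$, $q<1$ and
$q(L)=\theta$, then $c\le E\le C$.
\end{lem}

\begin{proof}
By \eqref{ivp} and \eqref{box} we have $(E^2)'\le2\kappa Rq\le2\kappa R$. Hence
$E^2\le R^2+2\kappa RL$.

The inequality $e^{-t}\le1/t$ gives $h(E)\le aE^2/b$. So the function $w=E^2+q$ satisfies
\[
w'\le2\kappa Rq+\frac{aL}{b}E^2\le Kw,\qquad K=2\kappa R+\frac{aL}b .
\]
Since $w(L)\ge\theta$, it follows that $w\ge\theta e^{-KL}$ on $[0,L]$.

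Let $m=\min E$, and let $x_0$ be the first point where $E=m$. If $x_0=0$, then $q(x_0)=0$.
If $x_0>0$, then $E$ is not constant, so $j>0$. Moreover $E'(x_0)\le0$, so the third
equation of \eqref{ivp} gives $\kappa q(x_0)\le m\,n(x_0)\le mL$. In both cases
\[
m^2+\frac{L}{\kappa}\,m\ \ge\ w(x_0)\ \ge\ \theta e^{-KL},
\]
which bounds $m$ from below.
\end{proof}

\begin{lem}\label{closed}
The set $Z$ is closed in $\real^2$.
\end{lem}

\begin{proof}
Let $(\la_k,j_k)\in Z$ converge to $(\la,j)$. By \eqref{box} and Lemma \ref{field}, the
corresponding solutions $(q_k,n_k,E_k)$ take their values in a fixed box
$[0,\theta]\times[0,L]\times[c,C]$. By \eqref{ivp} their derivatives are uniformly
bounded. A subsequence therefore converges uniformly, and its limit solves \eqref{ivp}
with parameters $(\la,j)$. The limit has $E\ge c$, $q\le\theta<1$ and $q(L)=\theta$. Hence
$(\la,j)\in Z$.
\end{proof}

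\begin{thm}\label{plane}
Suppose that the sparking voltage exists and that \eqref{R} holds. Then the connected
component $\Gamma$ of $(\la^\dagger,0)$ in $Z$ is a simple analytic curve
$z(s)=(\la(s),j(s))$, with $z(0)=(\la^\dagger,0)$ and with $j>0$ except at its endpoints.
Either
\begin{enumerate}[(A)]
\item $0\le s<\infty$ and $\la(s)+j(s)\to\infty$ as $s\to\infty$, or
\item $0\le s\le s^\ddagger$ and $z(s^\ddagger)=(\la^\ddagger,0)$ with
$\la^\ddagger>\la^\dagger$.
\end{enumerate}
\end{thm}

\begin{proof}
By Section 3, $\Gamma$ is a connected one-dimensional manifold and $(\la^\dagger,0)$ is a
boundary point of it. By Theorem \ref{class}, it is homeomorphic to $[0,\infty)$ or to
$[0,1]$. By Lemma \ref{closed}, its intersection with any closed disc is compact. In the
first case it therefore leaves every disc for good. In the second case its other endpoint
is a point $(\la^\ddagger,0)\ne(\la^\dagger,0)$ of $Z$. Then $D(\la^\ddagger L)=0$ by
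Lemma \ref{axis}(a), so $\la^\ddagger>\la^\dagger$. In both cases we take $s$ to be arc
length.
\end{proof}

\section{Positive Densities}

The points of $Z$ with $j>0$ give positive solutions by \eqref{U}. We now check that there
are no others, and that $(\la,j)$ is controlled by the densities and the voltage. We write
$M=\|\rho_i\|+\|\rho_e\|$.

\begin{lem}\label{converse}
Every positive solution equals $U(\la,j)$, where $(\la,j)=(\Phi'(0),\rho_e'(0))$ belongs
to $Z$ and $j>0$. Furthermore,
\begin{equation}\label{size}
\la+j\le\Bigl(1+\frac{M}{\kappa\theta}\Bigr)\Bigl(\frac{V_c}{L}+LM\Bigr).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{ion} the function $E\rho_i$ is nondecreasing, and it vanishes at $x=0$. Hence
$E\ge0$. Since $V_c>0$, the field is positive somewhere in $(0,L)$, so that
$E(L)\rho_i(L)>0$. Now \eqref{current} and \eqref{emission} give
\[
j=\frac{E(L)\rho_i(L)}{\kappa\theta}>0 .
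\]
Thus \eqref{qn} defines a solution of \eqref{ivp} with $q\le q(L)=\theta$. Lemma
\ref{field} shows that $E>0$ on $[0,L]$. So $(\la,j)\in Z$ and the given solution is
$U(\la,j)$.

The field has mean value $V_c/L$, and $|E'|\le M$ by \eqref{poisson}. Hence
$E\le V_c/L+LM$. Together with $\la=E(0)$ and the formula for $j$, this proves
\eqref{size}.
\end{proof}

We can now state the main result in its precise form.

\begin{thm}\label{precise}
Suppose that the sparking voltage exists and that \eqref{R} holds. Then $\sK=U(\Gamma)$ is
a simple analytic curve of solutions in $X$ that starts at the trivial solution with
voltage $V_c^\dagger$. Except at its endpoints, both densities are positive on $(0,L]$.
Exactly one of the following occurs.
\begin{enumerate}[(A)]
\item The curve is defined for $0\le s<\infty$, and
$\|\rho_i\|+\|\rho_e\|+V_c\to\infty$ as $s\to\infty$.
\item The curve ends at a trivial solution with a voltage $V_c^\ddagger>V_c^\dagger$ such
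that $D(V_c^\ddagger)=0$ and $g(V_c^\ddagger)<\pi^2/L^2$.
\end{enumerate}
Beyond each endpoint the curve continues into solutions with negative densities. Every
continuous path that starts at the trivial solution with voltage $V_c^\dagger$, and
afterwards consists of positive solutions, lies in $\sK$. Up to reparametrization, $\sK$
is the only simple continuous curve with the properties listed in Theorem \ref{main}.
\end{thm}

\begin{proof}
Apply the injective analytic map $U$ to the curve of Theorem \ref{plane}. The densities
have the sign of $j$. This gives their positivity, and also their change of sign at the
endpoints, where the level set crosses the axis $j=0$. Alternative (A) follows from
\eqref{size}, and alternative (B) from Lemma \ref{axis}(a).

Now consider any path as in the statement. By Lemma \ref{converse}, its data
$(\Phi'(0),\rho_e'(0))$ trace a continuous path in $Z$ from $(\la^\dagger,0)$. That path
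stays in the component $\Gamma$, so the given path lies in $\sK$. If it is simple, it runs
monotonically along $\Gamma$. If it is also unbounded, or reaches a second trivial
solution, then it must run through all of $\Gamma$.
\end{proof}

By Lemma \ref{generic}, Theorem \ref{precise} applies to almost every $(a,b,\ga)$ for
which the sparking voltage exists. Since $\Phi(L)=V_c$, alternative (A) implies (i) or
(ii). Theorem \ref{main} is proved.

\section{Bounded Densities}

Can the voltage tend to infinity while the densities stay bounded? It is shown in
\cite[Lemma 6.1]{SS2} that, if $\ga/(1+\ga)\ne e^{-aL}$, the densities would then have to
tend to zero. Under the same condition, \eqref{ivp} shows that this situation never
arises.

\begin{thm}\label{voltage}
Suppose that $\delta=|e^{-aL}-\ga/(1+\ga)|$ is not zero. Then every positive solution
satisfies
\[
V_c\le\frac{(2a+b)L}{\delta}+L^2\bigl(\|\rho_i\|+\|\rho_e\|\bigr).
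\]
In particular, $\|\rho_i\|+\|\rho_e\|\to\infty$ in alternative (A).
\end{thm}

\begin{proof}
By Lemma \ref{converse} the solution comes from a point of $Z$. Let $m=\min E>0$. Formula
\eqref{nformula} gives $n\le1/m$. The function $y=q+an-(1-e^{-ax})$ vanishes at $x=0$ and
satisfies
\[
y'+ay=\bigl(a^2-aE+h(E)\bigr)\,n .
\]
Since $0\le aE-h(E)\le ab$, the right side is at most $a(a+b)/m$ in absolute value. Hence
$|y(L)|\le(a+b)/m$, and
\[
\delta=|\theta-1+e^{-aL}|=|y(L)-an(L)|\le\frac{2a+b}{m}.
\]
Finally, $|E'|\le M$ gives $V_c\le Lm+L^2M$.
\end{proof}

The condition $\delta=0$ defines a null set of parameters. Alternative (ii) may therefore
be deleted from Theorem \ref{main}.

\appendix

\section{The Exceptional Parameters}

Theorem 5.5 of \cite{SS2} assumes a transversality condition at $V_c^\dagger$ instead of
excluding a null set. Here we construct the curve under that hypothesis as well.

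We first check that transversality implies $D'(V_c^\dagger)\ne0$. In the variables of
\cite{SS2}, the linearization at the trivial solution with voltage $\la L$ is
\[
\sL_\la(S_i,S_e,W)=
\begin{pmatrix}
k_i\la S_i'-k_eh(\la)e^{-\la x/2}S_e\\
-S_e''-g(\la L)S_e\\
W''-S_i+e^{-\la x/2}S_e\\
S_e'(L)+\frac\la2S_e(L)-\frac{\ga}{\kappa}\la e^{\la L/2}S_i(L)
\end{pmatrix}.
\]
It acts on triples in $X$ with $S_i(0)=S_e(0)=W(0)=W(L)=0$. Transversality means that, at
$\la=\la^\dagger$, the operator $\pa_\la\sL_\la$ does not map the one-dimensional
nullspace of $\sL_\la$ into the range of $\sL_\la$. Let
$u_\la=(\kappa q_\la/\la,\ e^{\la x/2}n_\la,\ W_\la)$, where $W_\la$ is chosen to make the
third component of $\sL_\la u_\la$ vanish. By \eqref{DQ},
\[
\sL_\la u_\la=\bigl(0,\,0,\,0,\,(1+\ga)D(\la L)\bigr).
\]
So $u_{\la^\dagger}$ spans the nullspace. If $D'(V_c^\dagger)=0$, then differentiation
gives $(\pa_\la\sL_\la)u_\la=-\sL_\la\pa_\la u_\la$ at $\la^\dagger$, and transversality
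fails.

Without \eqref{R} the level set may have singular points. To pass through them we use the
real form of the Newton--Puiseux theorem; see \cite{Gh}, and \cite[Chapter 2]{Wa} for the
complex form.

\begin{thm}\label{puiseux}
Let $f$ be real-analytic and not identically zero near $z_0\in\real^2$, with $f(z_0)=0$.
In a suitable neighborhood of $z_0$, the zero set of $f$ consists of $z_0$ and finitely
many branches (possibly none), which pass through $z_0$ and are otherwise disjoint. Each
branch is the zero set of a real-analytic function in that neighborhood, and is the image
of an open interval under a real-analytic map that is a homeomorphism onto it.
\end{thm}

Call a curve \emph{locally analytic} if it has an injective real-analytic
reparametrization near each interior value of its parameter. Such a curve may cross
itself.

\begin{thm}\label{exceptional}
Suppose that the sparking voltage exists and that $D'(V_c^\dagger)\ne0$. Then there is a
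continuous, locally analytic curve of solutions that starts at the trivial solution with
voltage $V_c^\dagger$, has both densities positive on $(0,L]$ except at its endpoints, and
satisfies (A) or (B) of Theorem \ref{precise}. It is unique up to reparametrization.
\end{thm}

\begin{proof}
Let $z^\dagger=(\la^\dagger,0)$, let $\Omega_0$ be the component of $\Omega$ that contains
it, and let $N=\Omega_0\cap\{Q=\theta\}$. By Lemma \ref{axis},
$\pa_\la Q(z^\dagger)\ne0$. So $Q$ is not constant on $\Omega_0$, and Theorem
\ref{puiseux} applies at each point of $N$. Moreover, just one branch passes through
$z^\dagger$, and it crosses the axis $j=0$. The set $N\cap Z$ is closed in $Z$, hence in
$\real^2$ by Lemma \ref{closed}.

Outside a discrete subset, each point of $N$ lies on exactly one branch. Replace each of
the remaining points by as many copies as it has branches, one copy on each branch. This
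produces a one-dimensional manifold $\widetilde N$ without boundary. The natural map
$\widetilde N\to N$ is proper, because locally there are finitely many branches and each
is relatively closed.

By Theorem \ref{class}, the component of $z^\dagger$ in $\widetilde N$ is a line or a
circle. Parametrize it by $s\in\real$, periodically if it is a circle, and let
$z(s)=(\la(s),j(s))$ be its image in $N$. We may assume that $z(0)=z^\dagger$ and that
$j(s)$ has the sign of $s$ for small $s$.

Suppose first that $j(s)>0$ for all $s>0$. Then the component is a line, and by properness
$z(s)$ eventually leaves every compact subset of $N$. Since $N\cap Z$ is closed in
$\real^2$, we get $\la(s)+j(s)\to\infty$. Otherwise $j$ has a first positive zero
$s^\ddagger$. If $z(s^\ddagger)=z^\dagger$, then $s^\ddagger$ would be a period, and $j$
would be negative just before $s^\ddagger$. This is impossible, so
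$\la(s^\ddagger)>\la^\dagger$ by Lemma \ref{axis}(a). Applying $U$ and \eqref{size}, we
obtain (A) in the first case and (B) in the second.

By Lemma \ref{converse}, any other curve with these properties gives a locally analytic
curve in $N$. Near each of its points, the product of the functions that define the
branches vanishes along it. By analyticity one factor vanishes identically, so the curve
stays on one branch. It therefore lifts to a locally injective path in $\widetilde N$,
which runs monotonically from $z^\dagger$ into $j>0$. By (A) or (B) it covers the whole
arc constructed above.
\end{proof}

Theorem 5.5 of \cite{SS2} contains one more assertion, which is not part of Theorem
\ref{main}: in case (B) the densities become negative beyond the endpoint. By Lemma
\ref{axis}(a) this is true whenever $V_c^\ddagger$ is a simple root of $D$, and in
particular for almost all parameters. The argument in \cite{SS2} also relies on a
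transversal crossing at that point. We make no such claim at a multiple root, where the
level set might touch the axis without crossing it.

\end{document}
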